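# Hölder regularity of the Euler pressure in bounded domains: a short proof by scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardos, Boutros and Titi proved that the pressure of a $C^\alpha$ incompressible flow in a bounded three-dimensional $C^4$ domain is $C^\alpha$ up to the boundary and satisfies a very weak Neumann condition. We give a short proof of the full theorem in every dimension. We keep in the weak formulation a boundary term that is usually dropped because it vanishes. The velocity constraints then play no role in the approximation, and the Hölder estimate follows from Liouville's theorem by one rescaling. The same argument gives $C^{2\alpha}$ regularity up to the boundary of a $C^2$ domain when $\alpha<1/2$.

## 1. Introduction

Throughout, $0<\alpha<1$, and $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain (a connected open set). Its boundary $\Gamma$ is at least $C^2$ and has outward unit normal $n$. We write $[f]_\alpha$ for the Hölder seminorm on $\overline\Omega$ and $\|f\|_\alpha=\sup|f|+[f]_\alpha$.

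Fix $\delta>0$ so small that
$$x=y-s\,n(y),\qquad (y,s)\in\Gamma\times[0,2\delta],$$
defines coordinates on a collar of $\Gamma$, with $s=\operatorname{dist}(x,\Gamma)$. Extend the normal to the collar by $n=-\nabla s$. Fix a smooth cutoff $\chi=\chi(s)$, equal to $1$ for $s\le\delta$ and to $0$ for $s\ge2\delta$. Let $H^{-2}(\Gamma)$ be the dual of $H^2(\Gamma)$.

The main theorem of [1] (Theorems 1.5 and 2.4 there) is the following.

**Theorem A (Bardos–Boutros–Titi).** *Let $d=3$ and $\Gamma\in C^4$. Let $u\in C^\alpha(\overline\Omega)$ be divergence-free, with $u\cdot n=0$ on $\Gamma$. There is a unique $p\in C^\alpha(\overline\Omega)$ of mean zero such that, with $P=p+\chi\,(u\cdot n)^2$:*

1. *$-\Delta P=\operatorname{div}\operatorname{div}(u\otimes u)-\Delta\big(\chi\,(u\cdot n)^2\big)$ in $\mathcal D'(\Omega)$;*
2. *the map $s\mapsto P(\cdot,s)$ belongs to $C^{1,\alpha}([0,\delta];H^{-2}(\Gamma))$;*
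3. *$\partial_nP:=-\partial_sP|_{s=0}$ equals $(u\otimes u):\nabla n$ in $H^{-2}(\Gamma)$.*

*Moreover, $\|p\|_\alpha+\|P\|_\alpha\le C\|u\otimes u\|_\alpha$, with $C$ independent of $u$.*

### Previous results

Bardos and Titi [2] proved the planar case and introduced the modified pressure $P$. The three-dimensional proof in [1] first approximates $u$ by smooth, tangent, divergence-free fields, using a vector potential. It then localises and proves two new Schauder-type estimates, by Green function bounds and the continuity method. A trace lemma and a compactness argument complete it.

The simplest earlier direct proof of the Hölder bound that we know is by De Rosa, Latocca and Stefani [3]. For simply connected $C^{2,\beta}$ domains in any dimension, they prove $\|p\|_\alpha\le C\|u\|_{L^\infty}\|u\|_\alpha$ when $\alpha\le\frac12$. They use a solenoidal extension theorem, an approximation corrected by Schauder estimates, pointwise bounds on derivatives of the Neumann Green function, and a singular integral estimate. A separate argument gives higher regularity for $\alpha>\frac12$. They work with the weak formulation (1.1) below, so items 2 and 3 are not part of their theorem.

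In [4] the same authors prove $p\in C^{2\alpha}(\overline\Omega)$ for $\alpha<\frac12$ on simply connected $C^{2,1}$ domains, by pseudodifferential calculus and Littlewood–Paley theory. They remark that $C^2$ domains might require a different approach. Li and Wang [5] prove interior $C^{2\alpha}$ regularity on $C^2$ domains for $d\ge3$, using Green function bounds.

The Hölder bound is also closely related to the boundedness of the Helmholtz projection on endpoint Besov spaces [6, 7]. We use none of these results.

### What is new

The main contribution is the proof. It gives Theorem A in the following linear form.

**Theorem 1.** *Let $F\in C^\alpha(\overline\Omega)$ be a symmetric matrix field with $Fn=0$ on $\Gamma$.*

**(a)** *Let $\Gamma\in C^2$. There is exactly one $p\in C(\overline\Omega)$ of mean zero such that*
$$\int_\Omega\big(p\,\Delta\varphi+F:\nabla^2\varphi\big)=\int_\Gamma p\,\partial_n\varphi\qquad\text{for all }\varphi\in C^2(\overline\Omega).\tag{1.1}$$
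*It satisfies $\|p\|_\alpha\le C(\Omega,\alpha)\,[F]_\alpha$.*

**(b)** *Let $\Gamma\in C^4$. Let $p\in C^\alpha(\overline\Omega)$ be any solution of $-\Delta p=\operatorname{div}\operatorname{div}F$ in $\mathcal D'(\Omega)$, and put $P=p+\chi\,Fn\cdot n$. Then $s\mapsto P(\cdot,s)$ belongs to $C^{1,\alpha}([0,\delta];H^{-2}(\Gamma))$. Furthermore, (1.1) holds if and only if $\partial_nP=F:\nabla n$ in $H^{-2}(\Gamma)$.*

*Theorem 1 implies Theorem A.* Take $F=u\otimes u$. Then $Fn=(u\cdot n)u=0$ on $\Gamma$, and $Fn\cdot n=(u\cdot n)^2$. Item 1 says that $-\Delta p=\operatorname{div}\operatorname{div}F$, which is (1.1) for compactly supported $\varphi$. By (b), items 1–3 together are therefore equivalent to (1.1). Part (a) gives existence, uniqueness and the bound for $p$. The bound for $P$ follows from $\|\chi\,Fn\cdot n\|_\alpha\le C\|F\|_\alpha$. ∎

For $F=u\otimes u$, (1.1) is the identity of [1, Definition 3.2], written for $p$ instead of $P$. So uniqueness also holds in that formulation. Neither incompressibility nor simple connectedness is needed.

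With incompressibility, the method extends the $C^{2\alpha}$ estimate of [4] to $C^2$ domains. To our knowledge this extension is new. It contains the interior estimate [1, Theorem 1.10], and it is not used in the proof of Theorem A.

**Theorem 2.** *Let $\Gamma\in C^2$ and $0<\alpha<\frac12$. Let $u\in C^\alpha(\overline\Omega)$ be divergence-free, with $u\cdot n=0$ on $\Gamma$. Then the solution of (1.1) with $F=u\otimes u$ satisfies $[p]_{2\alpha}\le C(\Omega,\alpha)\|u\|_\alpha^2$.*

Deriving Hölder estimates from a Liouville theorem by rescaling is Simon's method [8]. Abe and Giga [9] used a related argument to bound the gradient of the Stokes pressure. Section 4 follows [1, 2] in reading the equation as an ODE in $s$. Section 5 uses Silvestre's device [10] of subtracting a constant from both factors of $u\otimes u$. As in [1], the constants come from a compactness argument and are not explicit.

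### What is quoted

The only result on boundary value problems that we use is the solvability of the Neumann problem with smooth data.

> **(N)** If $D$ is a bounded $C^2$ domain and $g\in C^\infty(\mathbb R^d;\mathbb R^d)$, there is $v\in H^2(D)\cap C^1(\overline D)$ with $\Delta v=\operatorname{div}g$ in $D$ and $\partial_nv=g\cdot n$ on $\partial D$.

Indeed, the variational solution lies in $W^{2,m}(D)$ for every finite $m$ [11, §2.4]. For the $C^4$ domains of Theorem A, classical solvability in $C^2(\overline D)$ suffices [12]. **No estimate for $v$ is used.**

We also use Weyl's lemma, Liouville's theorem, the Arzelà–Ascoli theorem and two elementary facts.

- The area of $\Gamma$ inside any ball of radius $r$ is at most $Cr^{d-1}$.
- A real function $f$ on $\overline\Omega$ with a concave modulus of continuity $\omega$ extends to $\mathbb R^d$ with the same modulus, by McShane's formula $\inf_{x'\in\overline\Omega}\{f(x')+\omega(|x-x'|)\}$.

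## 2. The weak form and a Liouville lemma

For a $C^2$ domain $D$, a continuous symmetric matrix field $S$ on $\overline D$, and $\varphi\in C_c^2(\mathbb R^d)$, put
$$W_D(S,\varphi)=\int_D S:\nabla^2\varphi-\int_{\partial D}Sn\cdot\nabla\varphi .$$
We write $W_D(S)=0$ if this vanishes for every such $\varphi$. When $Fn=0$ on $\Gamma$, equation (1.1) is exactly
$$W_\Omega(F+pI)=0.\tag{2.1}$$

The key step is to study (2.1) for all symmetric $F$, **without assuming $Fn=0$**. This larger class of data is closed under mollification and under subtraction of constant matrices.

If $S$ is $C^1$, the divergence theorem gives
$$W_D(S,\varphi)=-\int_D\operatorname{div}S\cdot\nabla\varphi.\tag{2.2}$$
In particular $W_D$ annihilates constant matrices. Hence, for $x_0\in\overline\Omega$ and $r>0$, a change of variables gives
$$W_{(\Omega-x_0)/r}\big(S(x_0+r\,\cdot)-S(x_0),\ \varphi\big)=r^{2-d}\,W_\Omega\Big(S,\ \varphi\big(\tfrac{\cdot-x_0}{r}\big)\Big).\tag{2.3}$$

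**Lemma 3.** *Let $D$ be $\mathbb R^d$, a half-space, or a bounded $C^2$ domain. Let $q\in C(\overline D)$ satisfy $|q(z)|\le C(1+|z|)^\beta$ for some $\beta<1$. If $W_D(qI)=0$, then $q$ is constant.*

*Proof.* The hypothesis reads $\int_Dq\,\Delta\varphi=\int_{\partial D}q\,\partial_n\varphi$.

If $D=\mathbb R^d$, then $q$ is harmonic by Weyl's lemma. It grows sublinearly, so it is constant by Liouville's theorem.

If $D$ is a half-space, let $\rho$ be the reflection in $\partial D$ and let $\tilde q$ be the even extension of $q$. The function $\varphi+\varphi\circ\rho$ has zero normal derivative on $\partial D$, so
$$\int_{\mathbb R^d}\tilde q\,\Delta\varphi=\int_Dq\,\Delta(\varphi+\varphi\circ\rho)=0.$$
The first case now applies to $\tilde q$.

If $D$ is bounded, the hypothesis extends by density to all $\varphi\in H^2(D)$. Given $g\in C_c^\infty(D;\mathbb R^d)$, take $\varphi=v$ from (N). This gives $\int_Dq\operatorname{div}g=0$. Thus $\nabla q=0$. ∎

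## 3. Proof of Theorem 1(a)

**Lemma 4.** *There is $C=C(\Omega,\alpha)$ such that $[p]_\alpha\le C[F]_\alpha$ whenever $p,F\in C^\alpha(\overline\Omega)$ satisfy (2.1).*

*Proof.* **Step 1: rescaling.** If the lemma fails, there are solutions $(p_k,F_k)$ with $[p_k]_\alpha=1$ and $[F_k]_\alpha\to0$. Extend $p_k$ to $\mathbb R^d$ with the same seminorm. Choose points $x_k$ and $x_k+r_ke_k$ in $\overline\Omega$, with $r_k>0$ and $|e_k|=1$, such that
$$|p_k(x_k+r_ke_k)-p_k(x_k)|\ge\tfrac12r_k^\alpha .$$
Set
$$\Omega_k=\frac{\Omega-x_k}{r_k},\qquad q_k(z)=\frac{p_k(x_k+r_kz)-p_k(x_k)}{r_k^\alpha},\qquad G_k(z)=\frac{F_k(x_k+r_kz)-F_k(x_k)}{r_k^\alpha}.$$
By (2.3), $W_{\Omega_k}(G_k+q_kI)=0$. Also $|G_k(z)|\le[F_k]_\alpha|z|^\alpha$ on $\overline{\Omega_k}$, and the area of $\partial\Omega_k$ in a fixed ball is bounded uniformly in $k$. So the following hold, with $\beta=\alpha$:

- **(i)** $0,e_k\in\overline{\Omega_k}$, $\ q_k(0)=0$ and $|q_k(e_k)|\ge\frac12$;
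- **(ii)** the $q_k$ are equicontinuous on $\mathbb R^d$, and $|q_k(z)|\le(1+|z|)^\beta$ for a fixed $\beta<1$;
- **(iii)** $W_{\Omega_k}(q_kI,\varphi)\to0$ for every $\varphi\in C_c^2(\mathbb R^d)$.

**Step 2: properties (i)–(iii) are incompatible.** Pass to a subsequence such that $q_k\to q$ locally uniformly, $e_k\to e$, $x_k\to\bar x$ and $r_k\to\bar r$. After a further extraction, one of three cases occurs.

- *$\bar r>0$.* Put $D=(\Omega-\bar x)/\bar r$. The sets $\Omega_k$ are images of $D$ under affine maps that tend to the identity.

- *$\bar r=0$ and $\operatorname{dist}(x_k,\Gamma)/r_k\to\infty$.* Put $D=\mathbb R^d$. Every ball lies in $\Omega_k$ for large $k$.

- *$\bar r=0$ and $\operatorname{dist}(x_k,\Gamma)/r_k$ is bounded.* Then $\bar x\in\Gamma$. In suitable orthonormal coordinates $x=(x',x^d)$, the domain near $\bar x$ is $\{x^d>f(x')\}$ with $f\in C^1$. In any fixed ball, for large $k$, the set $\Omega_k$ is then $\{z^d>f_k(z')\}$, where
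$$f_k(z')=\frac{f(x_k'+r_kz')-x_k^d}{r_k}.$$
The numbers $f_k(0)$ are bounded, and $\nabla f_k\to\nabla f(\bar x')$ locally uniformly. So a subsequence of $f_k$ converges in $C^1_{\rm loc}$ to an affine function. Let $D$ be the half-space above its graph.

In each case $0,e\in\overline D$, and both integrals in $W_{\Omega_k}(q_kI,\varphi)$ converge to the corresponding integrals in $W_D(qI,\varphi)$. By (iii), $W_D(qI)=0$. By (ii) and Lemma 3, $q$ is constant on $\overline D$. But (i) gives $|q(e)-q(0)|\ge\frac12$, a contradiction. ∎

*Proof of Theorem 1(a).* Uniqueness is Lemma 3 with $D=\Omega$.

For existence, extend the entries of $F$ to $\mathbb R^d$ and mollify them. This gives smooth symmetric fields $F_\varepsilon$ with $[F_\varepsilon]_\alpha\le C[F]_\alpha$ and $F_\varepsilon\to F$ uniformly on $\overline\Omega$. Let $p_\varepsilon\in C^1(\overline\Omega)$ be the mean-zero function given by (N) for $g=-\operatorname{div}F_\varepsilon$.

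The vector field $\operatorname{div}(F_\varepsilon+p_\varepsilon I)=\nabla p_\varepsilon-g$ is divergence-free and tangent to $\Gamma$, hence orthogonal to gradients. By (2.2), $W_\Omega(F_\varepsilon+p_\varepsilon I)=0$. The zero mean and Lemma 4 now give
$$\|p_\varepsilon\|_\alpha\le C[p_\varepsilon]_\alpha\le C[F]_\alpha .$$
A subsequence of $p_\varepsilon$ converges uniformly to a mean-zero function $p$ obeying the same bound. Equation (2.1) passes to uniform limits, and it is (1.1) because $Fn=0$ on $\Gamma$. ∎

## 4. Proof of Theorem 1(b)

Put $S=F+pI$. The interior equation says that
$$W_\Omega(S,\varphi)=0\qquad\text{for all }\varphi\in C_c^2(\Omega).\tag{4.1}$$
For $s\le\delta$ we have $P=Sn\cdot n$. On $\Gamma$ we have $Sn=pn$ and $P=p$.

**Step 1: separated test functions.** In the collar write $dx=J(y,s)\,d\sigma(y)\,ds$, where $\sigma$ is surface measure on $\Gamma$. Since $\Gamma\in C^4$, the collar coordinates are $C^3$ and $J$ is $C^2$. Also $J>0$ and $J(y,0)=1$.

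For $\theta\in C^2(\Gamma)$ and $\eta\in C_c^\infty([0,\delta))$, put
$$\psi=\frac{\theta(y)}{J(y,s)},\qquad\varphi=\eta(s)\,\psi.\tag{4.2}$$
The factor $1/J$ is chosen so that
$$\operatorname{div}(\psi n)=-J^{-1}\partial_s(J\psi)=0.\tag{4.3}$$
Since $\nabla s=-n$, the product rule gives
$$S:\nabla^2\varphi=\eta''P\psi-\eta'\,\big(2Sn\cdot\nabla\psi+\psi\,S:\nabla n\big)+\eta\,S:\nabla^2\psi .$$
Therefore
$$\int_\Omega S:\nabla^2\varphi=\int_0^\delta\big\langle\eta''a-\eta'b+\eta\,c,\ \theta\big\rangle\,ds,\tag{4.4}$$
where, with all integrands evaluated at $(y,s)$,
$$\begin{aligned}
\langle a(s),\theta\rangle&=\int_\Gamma P\,\theta\,d\sigma,\\
\langle b(s),\theta\rangle&=\int_\Gamma\big(2Sn\cdot\nabla\psi+\psi\,S:\nabla n\big)J\,d\sigma,\\
\langle c(s),\theta\rangle&=\int_\Gamma(S:\nabla^2\psi)\,J\,d\sigma .
\end{aligned}$$
Thus $a(s)=P(\cdot,s)$.

By the chain rule, $\nabla\psi$ is a first-order differential operator on $\Gamma$ applied to $\theta$, with coefficients that are $C^1$ in $(y,s)$. Likewise $\nabla^2\psi$ is a second-order operator applied to $\theta$, with continuous coefficients. Since $S\in C^\alpha$, it follows that
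$$a,b\in C^\alpha([0,\delta];H^{-2}(\Gamma)),\qquad c\in C([0,\delta];H^{-2}(\Gamma)).$$

**Step 2: regularity in $s$.** Take $\eta$ supported in $(0,\delta)$. By (4.1), (4.4) and the density of $C^2(\Gamma)$ in $H^2(\Gamma)$,
$$(a'+b)'=-c\tag{4.5}$$
as $H^{-2}(\Gamma)$-valued distributions on $(0,\delta)$. Hence $a'(s)=\kappa-b(s)-\int_0^sc$ for some $\kappa\in H^{-2}(\Gamma)$. This proves that $a\in C^{1,\alpha}([0,\delta];H^{-2}(\Gamma))$. In particular, $\partial_nP=-a'(0)$ is defined.

**Step 3: a Green formula.** Now take any $\eta\in C_c^\infty([0,\delta))$. Integrate (4.4) by parts and use (4.5):
$$\int_\Omega S:\nabla^2\varphi=-\eta'(0)\int_\Gamma p\,\theta+\eta(0)\,\langle a'(0)+b(0),\theta\rangle .$$
Since $Sn=pn$ and $\psi=\theta$ on $\Gamma$,
$$\int_\Gamma Sn\cdot\nabla\varphi=-\eta'(0)\int_\Gamma p\,\theta+\eta(0)\int_\Gamma p\,\partial_n\psi .$$
By (4.3), $\psi\operatorname{div}n=-\partial_n\psi$, so
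$$\langle b(0),\theta\rangle=\int_\Gamma\big(2p\,\partial_n\psi+p\,\psi\operatorname{div}n+\theta\,F:\nabla n\big)=\int_\Gamma\big(p\,\partial_n\psi+\theta\,F:\nabla n\big).$$
These three identities give, for every $\varphi$ of the form (4.2),
$$W_\Omega(S,\varphi)=\eta(0)\,\big\langle F:\nabla n-\partial_nP,\ \theta\big\rangle.\tag{4.6}$$

**Step 4: the equivalence.** If (1.1) holds, then (4.6) with $\eta(0)=1$ gives $\partial_nP=F:\nabla n$.

Conversely, suppose $\partial_nP=F:\nabla n$. Then $W_\Omega(S,\cdot)$ vanishes on all functions (4.2). Let $\varphi\in C^2(\overline\Omega)$, and fix $\eta_0\in C_c^\infty([0,\delta))$ equal to $1$ near $0$.

Regard $J\varphi$ as a $C^2$ function on $\Gamma\times[0,\delta]\subset\mathbb R^{d+1}$, and extend it to a $C^2$ function on $\mathbb R^{d+1}$. By the Weierstrass theorem, there are polynomials $Q_j(y,s)$ converging to it in $C^2(\Gamma\times[0,\delta])$. Each $\eta_0Q_j/J$ is a finite sum of functions (4.2), and $\eta_0Q_j/J\to\eta_0\varphi$ in $C^2(\overline\Omega)$. So $W_\Omega(S,\eta_0\varphi)=0$.

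Also $W_\Omega(S,(1-\eta_0)\varphi)=0$ by (4.1). Adding the two identities gives (1.1). ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. Proof of Theorem 2

**Step 1: a quadratic cancellation.** Let $B$ be a ball of radius $r$ centred in $\overline\Omega$, and let $\varphi\in C_c^2(B)$. We claim that
$$\Big|\int_\Omega(u\otimes u):\nabla^2\varphi\Big|\le C\,\|u\|_\alpha^2\;r^{d+2\alpha}\,\|\nabla^2\varphi\|_{L^\infty}.\tag{5.1}$$

Choose $x_0\in B\cap\overline\Omega$, taking $x_0\in\Gamma$ if $B$ meets $\Gamma$, and put $u_0=u(x_0)$. Since $u$ is divergence-free and tangent to $\Gamma$, we have $\int_\Omega u\cdot\nabla(u_0\cdot\nabla\varphi)=0$. So the cross terms vanish when $(u-u_0)\otimes(u-u_0)$ is expanded, and
$$\int_\Omega(u\otimes u):\nabla^2\varphi=\int_\Omega\big((u-u_0)\otimes(u-u_0)\big):\nabla^2\varphi-\int_\Gamma(u_0\cdot n)(u_0\cdot\nabla\varphi).$$

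The first term obeys (5.1) because $|u-u_0|\le[u]_\alpha(2r)^\alpha$ on $B\cap\Omega$. The second term vanishes unless $B$ meets $\Gamma$. In that case, since $n$ is bounded and Lipschitz,
$$|u_0\cdot n|=|u_0\cdot(n-n(x_0))|\le C|u_0|\,r^{2\alpha}\qquad\text{on }B\cap\Gamma.$$
Moreover $|\nabla\varphi|\le2r\|\nabla^2\varphi\|_{L^\infty}$, and $B\cap\Gamma$ has area at most $Cr^{d-1}$. This proves (5.1).

**Step 2: rescaling.** For $\lambda>0$ put
$$\omega_\lambda(t)=t^{2\alpha}+\lambda t^\alpha,\qquad M_\lambda(p)=\sup_{x\ne x'\in\overline\Omega}\frac{|p(x)-p(x')|}{\omega_\lambda(|x-x'|)}.$$
By Theorem 1(a), $M_\lambda(p)$ is finite. It suffices to prove $M_\lambda(p)\le C\|u\|_\alpha^2$ with $C$ independent of $\lambda$, and then let $\lambda\to0$.

Suppose this fails. Then there are $\lambda_k>0$ and velocities $u_k$, with pressures $p_k$, such that $M_{\lambda_k}(p_k)=1$ and $\|u_k\|_\alpha\to0$. Write $\omega_k=\omega_{\lambda_k}$ and extend $p_k$ to $\mathbb R^d$ with modulus $\omega_k$. Define $x_k,r_k,e_k,\Omega_k$ and $q_k$ as in Step 1 of Lemma 4, with $\omega_k(r_k)$ in place of $r_k^\alpha$.

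Property (i) holds by construction. Property (ii) holds with $\beta=2\alpha<1$, because $q_k$ has modulus of continuity
$$\frac{\omega_k(r_kt)}{\omega_k(r_k)}\le\max(t^\alpha,t^{2\alpha}).$$
For (iii), let $\varphi\in C_c^2(\{|z|<R\})$ and $\varphi_k(x)=\varphi((x-x_k)/r_k)$. By (2.3), (1.1), (5.1) and $\omega_k(r_k)\ge r_k^{2\alpha}$,
$$|W_{\Omega_k}(q_kI,\varphi)|=\frac{r_k^{2-d}}{\omega_k(r_k)}\Big|\int_\Omega(u_k\otimes u_k):\nabla^2\varphi_k\Big|\le C\|u_k\|_\alpha^2\,R^{d+2\alpha}\|\nabla^2\varphi\|_{L^\infty}\longrightarrow0.$$
Step 2 of Lemma 4 shows that (i)–(iii) are incompatible. ∎

## References

1. C. Bardos, D. W. Boutros and E. S. Titi, *Hölder regularity of the pressure for weak solutions of the 3D Euler equations in bounded domains*, Arch. Ration. Mech. Anal. **249** (2025), 28; arXiv:2304.01952. Numbering refers to the version dated October 16, 2024.
2. C. Bardos and E. S. Titi, *$C^{0,\alpha}$ boundary regularity for the pressure in weak solutions of the 2d Euler equations*, Philos. Trans. Roy. Soc. A **380** (2022), 20210073.
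3. L. De Rosa, M. Latocca and G. Stefani, *On double Hölder regularity of the hydrodynamic pressure in bounded domains*, Calc. Var. Partial Differential Equations **62** (2023), 85.
4. L. De Rosa, M. Latocca and G. Stefani, *Full double Hölder regularity of the pressure in bounded domains*, Int. Math. Res. Not. **2024**, no. 3, 2511–2560.
5. S. Li and Y.-G. Wang, *A note for double Hölder regularity of the hydrodynamic pressure for weak solutions of Euler equations*, arXiv:2409.09433.
6. H. Fujiwara and M. Yamazaki, *The Helmholtz decomposition in Sobolev and Besov spaces*, Adv. Stud. Pure Math. **47-1** (2007), 99–116.
7. D. Breit and A. Gaudin, *Optimal regularity results for the Stokes–Dirichlet problem*, arXiv:2511.19091.
8. L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations **5** (1997), 391–407.
9. K. Abe and Y. Giga, *Analyticity of the Stokes semigroup in spaces of bounded functions*, Acta Math. **211** (2013), 1–46.
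10. L. Silvestre, *A non obvious estimate for the pressure*, unpublished note, 2011.
11. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, Boston, 1985.
12. G. Nardi, *Schauder estimate for solutions of Poisson's equation with Neumann boundary condition*, Enseign. Math. **60** (2014), 421–435.
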